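\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\LL}{\mathfrak{L}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\cone}{\mathcal{C}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Critical Temperature of Periodic Ising Models\\ from a Maximum Principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle
\begin{abstract}
Li proved that a ferromagnetic Ising model on $\Z^2$ with periodic interactions is critical exactly when the spectral curve of the dimer model on its Fisher graph has a real point on the unit torus. We give a short proof of this theorem. It uses Kasteleyn's formula on a torus and textbook correlation inequalities, and needs neither Harnack curves nor the sharpness of the phase transition. Non-real points are excluded by a local maximum principle, and both phases are then read off from four Pfaffians. The exponential decay of spin-spin correlations above the critical temperature is obtained along the way.
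\end{abstract}

\section{Introduction}

A ferromagnet stays magnetized in zero field when it is cold, and loses its magnetization when it is hot. Following Lebowitz and Martin-L\"of \cite{lm}, the \textbf{critical temperature} $T_c$ is the supremum of the temperatures at which the spontaneous magnetization is positive. In two dimensions there is a second, algebraic notion of criticality. Fisher \cite{fi} rewrote the planar Ising model as a dimer model on a decorated graph. For periodic interactions this dimer model has a characteristic polynomial $P(z,w)$, whose zero set is the \textbf{spectral curve}, and one can ask when this curve meets the unit torus $\T^2=\{|z|=|w|=1\}$.

Li \cite{li} showed that the two notions agree. The proof expresses spin correlations as block Toeplitz determinants, applies Widom's theorem, and compares boundary conditions through a uniqueness theorem for even correlations. Cimasoni and Duminil-Copin \cite{cd} gave a shorter proof, valid on all doubly periodic planar graphs, by studying the second derivatives of the free energy with Kac--Ward matrices. Both proofs depend on two deep results. One is the theorem of Kenyon, Okounkov and Sheffield \cite{ko,kos} that spectral curves of bipartite dimer models are Harnack curves; after a passage to a bipartite graph, it rules out non-real zeros of $P$ on $\T^2$ \cite{li2,cd}. The other is the theorem of Aizenman, Barsky and Fern\'andez \cite{abf} on exponential decay above $T_c$. In this paper we prove Li's theorem without either of them.

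\begin{theorem}\label{main}
Consider the nearest-neighbor Ising model on $\Z^2$ with positive interactions, invariant under a full-rank sublattice $\LL$. Then $0<T_c<\infty$. At $T=T_c$ the spectral curve of the dimer model on the Fisher graph meets $\T^2$ in exactly one point, and this point is real. At every other temperature in $(0,\infty)$ the curve does not meet $\T^2$.
\end{theorem}

The theorem holds for both of the usual dimer weights, $\tanh(J_e/T)$ on the lattice and $e^{-2J_e/T}$ on its dual. It gives the algebraic equation \eqref{equation} for $T_c$; see Example~\ref{checker}. We proceed in three steps.

\textbf{Step 1}: Exactly one temperature $T_0$ gives a real zero on $\T^2$. Indeed, the four Pfaffians of a torus are explicit combinations of winding probabilities in the random-cluster model, and these probabilities are monotone in the temperature.

\textbf{Step 2}: There is never a non-real zero on $\T^2$. Such a zero would give a null vector of the Kasteleyn operator whose square has a primitive of periodic modulus. A count of sign changes around one vertex or face shows that this modulus cannot have a maximum.

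\textbf{Step 3}: For $T\ne T_0$ the function $\log|P|$ is therefore analytic on $\T^2$, so the four Pfaffians of a large torus have the same modulus up to an exponentially small relative error. This forces the winding probabilities to be exponentially close to $0$ above $T_0$, and to $1$ below $T_0$. The FKG inequality then identifies the phase in each case.

Several ingredients come from earlier work. The statement of Step 1 is in \cite{li}. Winding events on a torus were used to locate critical points by Beffara and Duminil-Copin \cite{bd} and by Jacobsen and Scullard \cite{js}. In Step 2, the three-term relation is the classical propagation equation of Ising fermions, whose links with dimers are explained in \cite{cck}. The primitive of the square goes back to Smirnov \cite{sm}, and its complex form is Chelkak's s-embedding \cite{ch}. Lemma~\ref{maximum} and its proof are a variant of the comparison principle in \cite[Section 2]{ch}, due to S.~C.~Park. In Step 3, the comparison of Pfaffians on large tori is familiar from the dimer model, see Kenyon, Sun and Wilson \cite{ksw}, and Lemma~\ref{low} is a relative of the bound on surface tension by magnetization of Bricmont, Lebowitz and Pfister \cite{blp}. Our contribution is to observe that the maximum principle can replace the Harnack property, and that the Pfaffians then determine the phase directly. We do not treat the more general graphs of \cite{cd}.

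Section 2 collects the correlation inequalities. Section 3 defines the dimer model and carries out Step 1. Sections 4 and 5 contain Steps 2 and 3. The results quoted without proof are the classical Lemmas~\ref{spin}, \ref{fk} and \ref{kast}.

\section{Correlation Inequalities}

\subsection{Spontaneous Magnetization}

Fix $\LL$-invariant interactions $J_e>0$ on the edges of $\Z^2$, and write
\[
\beta=1/T\in(0,\infty),\qquad \tau_e=\tanh(\beta J_e)\in(0,1).
\]
For a box $\Lambda$, let $\partial\Lambda$ be the set of its vertices with a neighbor outside $\Lambda$. Let $\langle\cdot\rangle^0_\Lambda$ be the expectation for the measure on $\{\pm1\}^\Lambda$ proportional to $\exp(\beta\sum_{uv\subset\Lambda}J_{uv}\sigma_u\sigma_v)$, and let $\langle\cdot\rangle^+_\Lambda$ be the same expectation conditioned on $\sigma=+1$ on $\partial\Lambda$.

\begin{lemma}[Griffiths, Kelly and Sherman \cite{ks}; Griffiths, Hurst and Sherman \cite{ghs}]\label{spin}
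Consider a finite Ising model with nonnegative pair interactions and an additional weight $\exp(\sum_v h_v\sigma_v)$, where all $h_v\ge0$. Write $\sigma_A=\prod_{v\in A}\sigma_v$.
\begin{enumerate}
\item[(i)] $\langle\sigma_A\rangle\ge0$ and $\langle\sigma_A\sigma_B\rangle\ge\langle\sigma_A\rangle\langle\sigma_B\rangle$. In particular $\langle\sigma_A\rangle$ is nondecreasing in the interactions and in the fields.
\item[(ii)] $\partial^2\langle\sigma_u\rangle/\partial h_v\partial h_{v'}\le0$ for all vertices $u,v,v'$.
\end{enumerate}
\end{lemma}

Put $\Lambda_r(u)=u+\{-r,\dots,r\}^2$. By (i), the numbers $m_r(u)=\langle\sigma_u\rangle^+_{\Lambda_r(u)}$ decrease to a limit $m(u)\ge0$ as $r\to\infty$, and $\langle\sigma_u\sigma_v\rangle^0_\Lambda$ increases to a limit $\langle\sigma_u\sigma_v\rangle^0$ as $\Lambda\uparrow\Z^2$. The \textbf{spontaneous magnetization} $m^*$ is the average of $m(u)$ over $\Z^2/\LL$. Equivalently, it is the limit of the magnetization per site as a uniform external field decreases to $0$ \cite{lm}.

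We shall use (ii) only through the bound
\begin{equation}\label{ghsbound}
m_{r+1}(u)\le 2\beta\max_eJ_e\sum_{v\in\partial\Lambda_r(u)}\langle\sigma_u\sigma_v\rangle^0,\qquad r\ge1.
\end{equation}
To see it, note that the plus spins on $\partial\Lambda_{r+1}(u)$ act on $\Lambda_r(u)$ as a field $h$ supported on $\partial\Lambda_r(u)$, with $0\le h_v\le2\beta\max_e J_e$. The expectation of $\sigma_u$ in the field $th$ is concave in $t\ge0$ and vanishes at $t=0$. Its value at $t=1$ is thus at most its derivative at $t=0$, which is $\sum_vh_v\langle\sigma_u\sigma_v\rangle^0_{\Lambda_r(u)}$.

\subsection{Random-Cluster Measure}

Throughout, $\Gamma$ denotes a full-rank sublattice of $\LL$, and $G_\Gamma=\Z^2/\Gamma$ is the quotient graph on the torus; it may have loops and multiple edges. The \textbf{random-cluster measure} $\phi_\Gamma$ gives a set $\omega$ of edges of $G_\Gamma$, called open, a probability proportional to
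\[
2^{k(\omega)}\prod_{e\in\omega}(e^{2\beta J_e}-1),
\]
where $k(\omega)$ counts the connected components of $\omega$ in $G_\Gamma$, isolated vertices included. For $u,v\in\Z^2$, we write $u\leftrightarrow v$ if they are joined by an open path in the periodic lift of $\omega$ to $\Z^2$.

\begin{lemma}[see \cite{accn} and {\cite[Chapters 1, 3 and 4]{gr}}]\label{fk}\leavevmode
\begin{enumerate}
\item[(i)] The probability under $\phi_\Gamma$ of an increasing event is nondecreasing in $\beta$.
\item[(ii)] (FKG inequality) $\phi_\Gamma(A\cap B)\ge\phi_\Gamma(A)\phi_\Gamma(B)$ if the events $A,B$ are both increasing or both decreasing.
\item[(iii)] If a box $\Lambda$ projects injectively to $G_\Gamma$, then for $u,v\in\Lambda$,
\[
\phi_\Gamma(u\leftrightarrow v\text{ in }\Lambda)\ge\langle\sigma_u\sigma_v\rangle^0_\Lambda,
\qquad
\phi_\Gamma(u\leftrightarrow\partial\Lambda\text{ in }\Lambda)\le\langle\sigma_u\rangle^+_\Lambda.
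\]
\end{enumerate}
\end{lemma}

Part (iii) is the usual comparison with free and wired boundary conditions on $\Lambda$.

\section{Fisher Correspondence}

\subsection{Dimer Model}

Let $\e_0,\e_1,\e_2,\e_3$ be the unit vectors pointing east, north, west and south, with $\e_{j+4}=\e_j$. To form the \textbf{Fisher graph}, replace each $v\in\Z^2$ by a gadget made of two triangles $01p$ and $q23$ joined by the edge $pq$, and attach the lattice edge in direction $\e_j$ to the vertex $j$; see Figure~\ref{fig}. Gadget edges have weight $1$, and a lattice edge $e$ has weight $\tau_e$.

\begin{figure}[htbp]
\centering
\begin{tikzpicture}[>=stealth,inner sep=2pt,scale=0.95]
\node (E) at (1.4,0) {$0$};
\node (N) at (0,1.4) {$1$};
\node (W) at (-1.4,0) {$2$};
\node (S) at (0,-1.4) {$3$};
\node (P) at (0.33,0.33) {$p$};
\node (Q) at (-0.33,-0.33) {$q$};
\draw[->] (E)--(N); \draw[->] (E)--(P); \draw[->] (N)--(P);
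\draw[->] (P)--(Q);
\draw[->] (Q)--(W); \draw[->] (Q)--(S); \draw[->] (W)--(S);
\draw[->,thick] (E)--(2.2,0); \draw[->,thick] (N)--(0,2.2);
\draw[->,thick] (-2.2,0)--(W); \draw[->,thick] (0,-2.2)--(S);
\begin{scope}[xshift=6.5cm]
\node (V) at (-1.6,0) {$v$};
\node (U) at (1.6,0) {$v'$};
\node (L) at (0,1.6) {$F$};
\node (R) at (0,-1.6) {$F'$};
\draw[thick] (V)--node[above]{$\tau$}(U);
\draw[dashed] (V)--node[above left]{$b$}(L);
\draw[dashed] (U)--node[above right]{$b'$}(L);
\draw[dashed] (V)--node[below left]{$a$}(R);
\draw[dashed] (U)--node[below right]{$a'$}(R);
\end{scope}
\end{tikzpicture}
\caption{Left: the oriented gadget. Right: the four corners along an edge of $\Z^2$, used in Section 4.}
\label{fig}
\end{figure}

Orient lattice edges to the east or north, and gadget edges increasingly for the order $0,1,p,q,2,3$. Each triangle then has one clockwise edge, and each twelve-sided face has seven, so the orientation is \textbf{clockwise odd}. The \textbf{Kasteleyn operator} $K$ acts on complex functions on the vertices of the Fisher graph. Its entry $K_{\xi\eta}$ is the weight of the edge $\xi\eta$ if $\xi\to\eta$, minus that weight if $\eta\to\xi$, and $0$ otherwise.

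Given a character $\chi$ of $\Gamma$, call a function $f$ \textbf{$\chi$-periodic} if $f(\cdot+g)=\chi(g)f$ for all $g\in\Gamma$. Let $K_\Gamma^\chi$ be the restriction of $K$ to the finite-dimensional space of such functions. A character of $\LL$ is identified with its values $(z,w)$ on a fixed basis, and the \textbf{characteristic polynomial} is the Laurent polynomial
\[
P(z,w)=P(\chi)=\det K_\LL^\chi .
\]
The four real points of $\T^2$ are the \textbf{sign characters}, those with values in $\{\pm1\}$. Any other $\LL$-invariant clockwise odd orientation gives one of the polynomials $P(\pm z,\pm w)$, so Theorem~\ref{main} does not depend on our choice.

Let $\theta$ be a sign character of $\Gamma$. Diagonalizing the translations by $\LL$ on the space of $\theta$-periodic functions gives
\begin{equation}\label{product}
\det K_\Gamma^\theta=\prod_{\chi\in\T^2:\ \chi|_\Gamma=\theta}P(\chi).
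\end{equation}

If some of the vertices $0,1,2,3$ are removed from a gadget, the rest has one perfect matching when their number is even, and none when it is odd. Hence dimer covers of the Fisher graph modulo $\Gamma$ correspond bijectively to \textbf{even subgraphs} of $G_\Gamma$, that is, edge sets with even degree at every vertex. An even subgraph $H$ has a homology class $[H]\in\Gamma/2\Gamma$, obtained by splitting $H$ into closed walks and adding the displacements of their lifts. Put
\[
Z_\alpha=\sum_{H:\,[H]=\alpha}\ \prod_{e\in H}\tau_e,\qquad Z=\sum_{\alpha\in\Gamma/2\Gamma}Z_\alpha,\qquad \pi_\alpha=Z_\alpha/Z .
\]
Kasteleyn's formula on a torus says that each of the four Pfaffians counts one class with the sign opposite to the other three.

\begin{lemma}[Kasteleyn \cite{ka}, Tesler \cite{te}; see also \cite{cr}]\label{kast}
There is a bijection $\theta\mapsto\alpha(\theta)$ from the sign characters of $\Gamma$ to $\Gamma/2\Gamma$ such that
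\[
\det K_\Gamma^\theta=(Z-2Z_{\alpha(\theta)})^2=Z^2(1-2\pi_{\alpha(\theta)})^2 .
\]
\end{lemma}

We shall not need to know the bijection.

\subsection{Real Zeros}

For a sign character $\theta$ of $\Gamma$, define the increasing event
\[
W_\theta=\{u\leftrightarrow u+g\text{ for some }u\in\Z^2\text{ and some }g\in\Gamma\text{ with }\theta(g)=-1\},
\]
and put $\rho_\theta=1-\phi_\Gamma(W_\theta)\in(0,1]$. For the trivial character, $\rho_1=1$.

\begin{lemma}\label{winding}
We have $\rho_\theta=\sum_\alpha\theta(\alpha)\pi_\alpha$, and therefore $\pi_\alpha=\frac14\sum_\theta\theta(\alpha)\rho_\theta$.
\end{lemma}
\begin{proof}
If $\sigma:\Z^2\to\{\pm1\}$ is $\theta$-periodic, the product $\sigma_e=\sigma_u\sigma_v$ over an edge $e=uv$ depends only on the image of $e$ in $G_\Gamma$. Let
\[
I_\theta=\sum_{\sigma\ \theta\text{-periodic}}\ \prod_{e\in E(G_\Gamma)}e^{\beta J_e\sigma_e}.
\]
We compute $I_\theta/I_1$ in two ways.

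First expand $e^{\beta J_e\sigma_e}=e^{-\beta J_e}\bigl(1+(e^{2\beta J_e}-1)\mathbf 1_{\sigma_e=1}\bigr)$. The number of $\theta$-periodic $\sigma$ with $\sigma_e=1$ on a given set $\omega$ is $0$ if $\omega\in W_\theta$, and $2^{k(\omega)}$ otherwise. Thus $I_\theta/I_1=\rho_\theta$.

Next expand $e^{\beta J_e\sigma_e}=\cosh(\beta J_e)(1+\tau_e\sigma_e)$. The average of $\prod_{e\in H}\sigma_e$ over $\theta$-periodic $\sigma$ is $\theta([H])$ if $H$ is even, and $0$ otherwise. Thus $I_\theta/I_1=\sum_\alpha\theta(\alpha)\pi_\alpha$. The second formula of the lemma is Fourier inversion on $\Gamma/2\Gamma$.
\end{proof}

\begin{lemma}\label{real}
There is $\beta_0\in(0,\infty)$ such that, for every $\Gamma$ and every $\beta$,
\[
\pi_\alpha<\tfrac12\quad\text{for }\alpha\ne0,\qquad\qquad \operatorname{sign}(\pi_0-\tfrac12)=\operatorname{sign}(\beta_0-\beta).
\]
The polynomial $P$ has exactly one real zero on $\T^2$ if $\beta=\beta_0$, and none otherwise.
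\end{lemma}
\begin{proof}
If $\alpha\ne0$, two of the four signs $\theta(\alpha)$ are negative, so $\pi_\alpha<\frac12$ by Lemma~\ref{winding}.

The function $\pi_0=\frac14\sum_\theta\rho_\theta$ is analytic in $\beta$, and nonincreasing by Lemma~\ref{fk}(i). It tends to $1$ as $\beta\to0$, when all edges become closed, and to $\frac14$ as $\beta\to\infty$, when all edges become open. It is therefore strictly decreasing, and equals $\frac12$ at a single point $\beta_\Gamma\in(0,\infty)$. By Lemma~\ref{kast}, exactly one of the four operators $K_\Gamma^\theta$ is singular if $\beta=\beta_\Gamma$, and none is singular otherwise.

Put $\beta_0=\beta_\LL$. At $\beta_0$, the operator $K$ has a nonzero null vector which is $\theta$-periodic for a sign character $\theta$ of $\LL$. The same vector is $\theta|_\Gamma$-periodic, so $\beta_\Gamma=\beta_0$ for every $\Gamma$.
\end{proof}

\section{Maximum Principle}

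This section shows that $P$ has no other zeros on $\T^2$. We first rewrite the equation $Kf=0$ as a three-term relation.

Let $f\ne0$ satisfy $Kf=0$, and write $f_0(v),\dots,f_3(v),f_p(v),f_q(v)$ for its values on the gadget of $v$. The equations at $p$ and $q$ read $f_q=f_0+f_1$ and $f_p=f_2+f_3$. Substitute them into the other four equations, and define $f_j$ for all $j\in\Z$ by $f_{j+4}=-f_j$. The result is
\begin{equation}\label{kernel}
f_{j+1}(v)+f_{j+2}(v)+f_{j+3}(v)=-\tau f_{j+2}(v'),\qquad v'=v+\e_j,\quad \tau=\tau_{vv'},
\end{equation}
for all $v\in\Z^2$ and $j\in\Z$.

A \textbf{corner} is a pair formed by a vertex of $\Z^2$ and an incident face. To the corner at $v$ between the directions $\e_j$ and $\e_{j+1}$ we attach the number
\[
c_j(v)=(-1)^j\bigl(f_j(v)-f_{j+1}(v)-f_{j+2}(v)-f_{j+3}(v)\bigr).
\]
Since $c_{j+4}=-c_j$, its square depends only on the corner. Fix $v$ and $j$, and put $s=(-1)^jf_j(v)$ and $t=(-1)^jf_{j+2}(v')$. Equation \eqref{kernel}, at $(v,j)$ and at $(v',j+2)$, gives the values at the four corners along the edge $vv'$:
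\begin{align*}
b&:=c_j(v)=s+\tau t, & b'&:=c_{j+1}(v')=t+\tau s,\\
a&:=c_{j-1}(v)=s-\tau t, & a'&:=c_{j+2}(v')=t-\tau s.
\end{align*}
As in Figure~\ref{fig}, $b,b'$ belong to the face $F$ on the left of the step from $v$ to $v'$, and $a,a'$ to the face $F'$ on its right. Since $a+b=2s$ and $f\ne0$, the corner values do not all vanish. Direct substitution shows that $b^2-a^2=b'^2-a'^2$ and that
\begin{equation}\label{three}
b=\lambda a+\mu b',\qquad\text{where}\quad \lambda=\frac{1-\tau^2}{1+\tau^2}\in(0,1),\quad \mu=\frac{2\tau}{1+\tau^2}\in(0,1).
\end{equation}

Regard the corners as the edges of a graph whose \textbf{nodes} are the vertices and faces of $\Z^2$. This graph is a square grid with elementary cycles $vFv'F'$. The identity $b^2-a^2=b'^2-a'^2$ therefore guarantees the existence of a function $S$ on the nodes such that
\[
S(v)-S(F)=c_j(v)^2
\]
whenever $F$ is the face at $v$ between $\e_j$ and $\e_{j+1}$. We call any such $S$ a \textbf{primitive} for $f$.

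\begin{lemma}\label{maximum}
If $f\ne0$, $Kf=0$, and $S$ is a primitive for $f$, then $|S|$ does not attain its supremum.
\end{lemma}
\begin{proof}
Suppose that $|S|$ has a maximum $M$. It is attained at some node $o$ with a nonzero corner value. Otherwise every neighbor of a maximizer would be a maximizer, and all corner values would vanish. Multiplying $f$ by a constant of modulus one, and $S$ by its square, we may assume that $S(o)=M$ if $o$ is a vertex, and $S(o)=-M$ if $o$ is a face.

In both cases the square of each corner value at $o$ lies in the disc $\{|\zeta-M|\le M\}$, so it is zero or has positive real part. The corner values at $o$ thus lie in $\cone\cup\{0\}\cup(-\cone)$, where
\[
\cone=\{\zeta:\Re\zeta>|\Im\zeta|\}.
\]
Note that $\cone$ is a convex cone, and that the product of two of its elements has positive real part.

Let $o$ be a vertex $v$. The sequence $c_j(v)$, $j\in\Z$, is not identically zero and changes sign after four steps. So some of its terms lie in $\cone$ and some do not, and by periodicity there is $j$ with $b=c_j(v)\in\cone$ and $a=c_{j-1}(v)\notin\cone$. Then $-a\in\cone\cup\{0\}$, and \eqref{three} gives
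\[
\mu(b'\pm b)=(1\pm\mu)b-\lambda a\in\cone .
\]
Hence $\Re(b'^2-b^2)>0$, and $S(v')=M+b'^2-b^2$ has modulus greater than $M$, a contradiction.

Let $o$ be a face $F$, with south-west vertex $v_0$, and put $v_{j+1}=v_j+\e_j$. The corner values at $F$ form the sequence $c_j(v_j)$, which also changes sign after four steps. So there is $j$ with $b=c_j(v_j)\in\cone$ and $b'=c_{j+1}(v_{j+1})\notin\cone$. Now \eqref{three} gives
\[
\lambda(a\pm b)=(1\pm\lambda)b-\mu b'\in\cone .
\]
Hence $\Re(a^2-b^2)>0$, and $S(F')=-M-(a^2-b^2)$ has modulus greater than $M$, again a contradiction.
\end{proof}

\begin{lemma}\label{nonreal}
Every zero of $P$ on $\T^2$ is real.
\end{lemma}
\begin{proof}
Suppose that $\chi\in\T^2$, $P(\chi)=0$, and $\chi(g_0)^2\ne1$ for some $g_0\in\LL$. Take a $\chi$-periodic $f\ne0$ with $Kf=0$, and a primitive $S$. Translation by $g\in\LL$ multiplies the increments of $S$ by $\chi(g)^2$. Therefore
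\[
\tilde S=\frac{S(\cdot+g_0)-S}{\chi(g_0)^2-1}
\]
is also a primitive for $f$. Its numerator is a sum of increments of $S$ along a path, so $\tilde S(\cdot+g)=\chi(g)^2\tilde S$ for all $g\in\LL$. Thus $|\tilde S|$ is periodic and attains its supremum, contrary to Lemma~\ref{maximum}.
\end{proof}

\section{Critical Temperature and Spectral Curve}

It remains to show that $\beta_0$ separates the two phases. Fix an integer $L\ge1$ with $L\Z^2\subset\LL$. For a nonzero $y\in L\Z^2$, let $\Gamma_y$ be the lattice spanned by $y$ and its rotation $y^\perp$ by a right angle. Let $\rho(y)$ be the probability $\rho_\theta$ for the sign character of $\Gamma_y$ with $\theta(y)=-1$ and $\theta(y^\perp)=1$.

\begin{lemma}\label{dichotomy}
For $\beta\ne\beta_0$ there are $C,\kappa>0$ such that, for all nonzero $y\in L\Z^2$,
\[
\rho(y)\le Ce^{-\kappa|y|}\quad\text{if }\beta>\beta_0,\qquad\qquad 1-\rho(y)\le Ce^{-\kappa|y|}\quad\text{if }\beta<\beta_0 .
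\]
\end{lemma}
\begin{proof}
By Lemmas~\ref{real} and \ref{nonreal}, $P$ has no zero on $\T^2$. So $\log|P|$ is real analytic there, and the coefficients of its Fourier series $\log|P(\chi)|=\sum_{g\in\LL}\ell_g\chi(g)$ decay exponentially in $|g|$. Take $\Gamma=\Gamma_y$. By \eqref{product} and the orthogonality of characters, every sign character $\theta$ of $\Gamma$ satisfies
\[
\log|\det K_\Gamma^\theta|=[\LL:\Gamma]\sum_{g\in\Gamma}\ell_g\theta(g)=[\LL:\Gamma]\,\ell_0+O(\varepsilon),\qquad\varepsilon=e^{-\kappa|y|},
\]
for some $\kappa>0$. Here we used that $[\LL:\Gamma]\le|y|^2$ and that nonzero vectors of $\Gamma$ have length at least $|y|$.

Put $d_\alpha=1-2\pi_\alpha\in[-1,1]$. By Lemma~\ref{kast}, the ratios of the four numbers $|d_\alpha|$ are $1+O(\varepsilon)$. For $\alpha\ne0$ we have $d_\alpha>0$ by Lemma~\ref{real}, and so $d_\alpha=|d_0|+O(\varepsilon)$. For nontrivial $\theta$, Lemma~\ref{winding} now gives
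\[
\rho_\theta=-\tfrac12\sum_\alpha\theta(\alpha)d_\alpha=\tfrac12\bigl(|d_0|-d_0\bigr)+O(\varepsilon).
\]
If $\beta>\beta_0$, then $d_0>0$ by Lemma~\ref{real}, and $\rho_\theta=O(\varepsilon)$. If $\beta<\beta_0$, then $d_0<0$. In that case $2=\sum_\alpha d_\alpha=2|d_0|+O(\varepsilon)$, and $\rho_\theta=1+O(\varepsilon)$.
\end{proof}

\begin{lemma}\label{low}
If $\beta>\beta_0$, then $m^*>0$.
\end{lemma}
\begin{proof}
Fix $r\ge1$, and take $y=(N,0)$, where $N>2r$ is a multiple of $L$. On the event $W_\theta$ defining $\rho(y)$, there is an open path of horizontal extent at least $N$. A translate of this path by a vector of $\Gamma_y=N\Z^2$ passes through one of the vertices $u_k=(0,k)$, $0\le k<N$, and then joins $u_k$ to $\partial\Lambda_r(u_k)$. So $W_\theta$ fails if none of these $N$ connections occurs. By Lemma~\ref{fk}(ii) and (iii),
\[
\Bigl(1-\max_um_r(u)\Bigr)^N\le\prod_{k=0}^{N-1}\bigl(1-m_r(u_k)\bigr)\le\rho(y)\le Ce^{-\kappa N}.
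\]
Taking $N$th roots and letting $N\to\infty$, we get $\max_um_r(u)\ge1-e^{-\kappa}$ for every $r$. The maximum is over the finite set $\Z^2/\LL$, so $\max_um(u)\ge1-e^{-\kappa}>0$.
\end{proof}

\begin{lemma}\label{high}
If $\beta<\beta_0$, then there is $C'$ such that $\langle\sigma_u\sigma_v\rangle^0\le C'e^{-\kappa|u-v|}$ for all $u,v\in\Z^2$. Moreover $m^*=0$.
\end{lemma}
\begin{proof}
Fix $u$, a nonzero $x\in L\Z^2$, and a box $\Lambda$ containing $u$ and $u+x$. Take $y=nx$, with $n$ so large that $\Lambda$ projects injectively to $G_{\Gamma_y}$. If
\[
u+kx\leftrightarrow u+(k+1)x\ \text{ in }\Lambda+kx\qquad\text{for all }0\le k<n,
\]
then $u\leftrightarrow u+y$, and the event $W_\theta$ defining $\rho(y)$ occurs. By Lemma~\ref{fk}(ii) and (iii) and periodicity,
\[
\bigl(\langle\sigma_u\sigma_{u+x}\rangle^0_\Lambda\bigr)^n\le1-\rho(nx)\le Ce^{-\kappa n|x|}.
\]
Take $n$th roots, let $n\to\infty$, and then let $\Lambda\uparrow\Z^2$. This gives $\langle\sigma_u\sigma_{u+x}\rangle^0\le e^{-\kappa|x|}$, which also holds for $x=0$.

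An arbitrary vertex $v$ is within $L$ lattice steps of $u+x$ for some $x\in L\Z^2$. By Lemma~\ref{spin}(i),
\[
\langle\sigma_u\sigma_{u+x}\rangle^0\ge\langle\sigma_u\sigma_v\rangle^0\langle\sigma_v\sigma_{u+x}\rangle^0\ge\langle\sigma_u\sigma_v\rangle^0\,\bigl(\min_e\tau_e\bigr)^L,
\]
and the first claim follows. The right side of \eqref{ghsbound} is then $O(re^{-\kappa r})$, so $m(u)=0$ for every $u$.
\end{proof}

\noindent\textbf{Proof of Theorem~\ref{main}.}
Lemmas~\ref{low} and \ref{high} show that $T_c=1/\beta_0\in(0,\infty)$. By Lemmas~\ref{real} and \ref{nonreal}, the spectral curve meets $\T^2$ in a single real point at $\beta_0$, and misses $\T^2$ at every other $\beta$. Explicitly, $\beta_0$ is the unique positive solution of $\pi_0=\frac12$ on $G_\LL$, that is, of
\begin{equation}\label{equation}
Z_0=\sum_{\alpha\ne0}Z_\alpha .
\end{equation}

Finally, consider the Fisher graph of the dual lattice, with weight $e^{-2\beta J_e}$ on the edge $e^*$ dual to $e$. The dual lattice is again a square grid with periodic weights in $(0,1)$. So by Sections 3 and 4, its spectral curve meets $\T^2$ exactly when the corresponding ratio $\pi_0^*$ for $\Gamma=\LL$ equals $\frac12$, and then in a single real point. The map $\sigma\mapsto\{e^*:\sigma_e=-1\}$ sends the $\theta$-periodic spin configurations two-to-one onto the dual even subgraphs of one homology class, and preserves weights up to a common factor. The four sign characters give the four classes, and $\theta=1$ gives the class $0$. Hence, in the notation of the proof of Lemma~\ref{winding},
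\[
\pi_0^*=\frac{I_1}{\sum_\theta I_\theta}=\frac1{4\pi_0}.
\]
Thus $\pi_0^*=\frac12$ if and only if $\beta=\beta_0$, and the theorem holds for these weights too.\hfill$\Box$

\begin{example}[Checkerboard model]\label{checker}
Let $\LL$ be spanned by $(1,1)$ and $(1,-1)$. Then $G_\LL$ has two vertices joined by four edges, with weights $\tau_0,\dots,\tau_3$. The empty and the full subgraph have class $0$, and the six pairs of edges have nonzero classes. Equation \eqref{equation} becomes
\[
1+\tau_0\tau_1\tau_2\tau_3=\sum_{j<k}\tau_j\tau_k .
\]
For equal interactions it reads $1+\tau^4=6\tau^2$, which gives the classical value $\tanh(J/T_c)=\sqrt2-1$.
\end{example}

\end{document}
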